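\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sech}{\operatorname{sech}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\def\ep#1{\langle #1\rangle}

\begin{document}

\title{Exact Uhlmann Phase Winding in Bose-Einstein Condensates
within and beyond the Bogoliubov Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and He found numerically, for two families of loops of one pair of
Bogoliubov modes, that the Uhlmann phase winds by minus the Berry phase
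between zero and infinite temperature. We prove this relation for every loop of
positive quadratic Bose Hamiltonians with any finite number of modes, using a
determinant formula for the Uhlmann overlap. For one pair of modes with energy
$\varepsilon$, we show that the largest winding that can remain at temperature
$T$, per unit hyperbolic length of the loop, is asymptotically
$\pi/[4\ln(T/\varepsilon)]$. We then remove the Bogoliubov approximation. For a
mean-field interacting Bose gas in up to three dimensions, with sufficiently
many particles, the Uhlmann overlap has no zero at any temperature, including
those at which the condensate melts. The winding relation then holds exactly.
When the condensate phase is rotated once, the total winding equals $2\pi$
times the quantum depletion of the interacting ground state.
\end{abstract}
\maketitle

\section{Introduction}

The Berry phase \cite{berry} describes the geometry of a loop of pure states,
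and the Uhlmann phase \cite{uhlmann} does the same for a loop of density
matrices. The latter is the argument of a complex number, the Uhlmann overlap.
In fermionic bands \cite{viyuela} and spin systems \cite{hou} this overlap can
pass through zero as the temperature rises, so that the phase jumps. Sequences
of such jumps have recently been observed in photonic quantum walks \cite{yu}.

Less is known for bosons. Wang \emph{et al.} \cite{coherent} computed the
Uhlmann phase of a displaced oscillator and found no jump. They also gave a
conditional proof that the Uhlmann phase tends to the Berry phase as $T\to0$.
The closest work to ours is that of Wang and He \cite{wanghe}, who treated a
pair of Bogoliubov modes of a Bose-Einstein condensate (BEC). They wrote the
overlap as a double series of hypergeometric functions. Evaluating it for
circles and annular sectors, they observed that the change $\Phi_{UW}(T)$ of
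the Uhlmann phase between temperatures $0$ and $T$ obeys
\begin{equation}\label{rule}
  \Phi_{UW}(\infty)=-\Phi_B ,
\end{equation}
with the Berry phase $\Phi_B$ taken as a real number and not modulo $2\pi$.
They suggested that this holds for general loops. Two other results on bosonic
Gaussian states are related. The ensemble geometric phase, a different
mixed-state phase, does not wind along closed parameter loops \cite{mink}, and
the optimal unitary in Uhlmann's fidelity theorem can be chosen Gaussian
\cite{falco}. To our knowledge, Eq.~(\ref{rule}) has not been proved.

There is also a physical difficulty, raised in Ref.~\cite{wanghe}. The relation
involves arbitrarily high temperatures, where there is no condensate and the
Bogoliubov approximation fails. Thus even a proof for quadratic Hamiltonians
would not decide whether an interacting gas obeys it.

In this paper, we prove three results. Theorem~\ref{thm1} gives the overlap as a
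determinant and establishes Eq.~(\ref{rule}) for all loops of positive
quadratic Hamiltonians. Theorem~\ref{thm2} gives the worst-case rate at which
the winding is completed, with the sharp constant. Theorem~\ref{thm3}, our main
result, establishes Eq.~(\ref{rule}) for an interacting gas of $N$ bosons in the
mean-field regime. It holds for every sufficiently large finite $N$, with no
error term.

The paper proceeds as follows: in Sec.~\ref{sec:ham}, we introduce the
multimode Hamiltonian; in Sec.~\ref{sec:uhl}, we recall the Uhlmann connection
and give a criterion for Eq.~(\ref{rule}); in Sec.~\ref{sec:phase}, we prove
the relation for quadratic Hamiltonians; in Sec.~\ref{sec:rate}, we study the
rate of the winding; in Sec.~\ref{sec:int}, we treat the interacting gas; in
Sec.~\ref{sec:exp}, we comment on measurement; Sec.~\ref{sec:con} concludes.
The longer proofs are in the appendices.

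\section{BEC Hamiltonian and symplectic symmetry}\label{sec:ham}

We set $\hbar=k_B=1$ and $\beta=1/T$. All loops are continuous, piecewise
$C^1$, and parameterized by $t\in[0,1]$. For $M$ bosonic modes, let
$\ba=(a_1,\dots,a_M,a_1^\dag,\dots,a_M^\dag)^T$, so that
$[\ba_i,\ba_j^\dag]=\Sigma_{ij}$ with $\Sigma=\mathrm{diag}(1_M,-1_M)$. A
positive quadratic Hamiltonian is
\begin{equation}\label{ham}
  H=\frac12\ba^\dag h\ba,\qquad
  h=\begin{pmatrix}h_1&h_2\\ h_2^*&h_1^*\end{pmatrix}>0,\qquad
  h_1=h_1^\dag,\quad h_2=h_2^T .
\end{equation}
This form describes finitely many stable excitation modes of a trapped,
multicomponent or spinor BEC. The quasiparticle energies may vary and cross
along the loop.

Symmetrically ordered quadratic operators $O$ form a Lie algebra. The rule
$[\ba,O]=\mathcal O\ba$ represents it faithfully by matrices $\mathcal O$, with
$O=\frac12\ba^\dag\Sigma\mathcal O\ba$. The Hamiltonian corresponds to
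$\Sigma h$, which is diagonalizable with real nonzero eigenvalues.

The ground state is the squeezed vacuum \cite{perelomov}
\begin{equation}\label{ground}
  \ket G=\det(1-Z^\dag Z)^{1/4}
  \exp\Big(-\frac12\sum_{ij}Z_{ij}a_i^\dag a_j^\dag\Big)\ket0,
  \qquad Z=Z^T,\quad \|Z\|<1 .
\end{equation}
Here $\ket0$ is the state with no excited particles. Throughout the paper we
fix the gauge by $\ep{0|G}>0$ and define the real number
\begin{equation}\label{berry}
  \Phi_B=i\int_0^1\ep{G|\dot G}\,dt .
\end{equation}

The setting of Ref.~\cite{wanghe} is one pair of modes $\pm k$. In that case
$\Sigma h$ splits into two equal blocks $\varepsilon\,\sn$, acting on
$(a_k,a_{-k}^\dag)$ and $(a_{-k},a_k^\dag)$. Here $\varepsilon$ is the
quasiparticle energy and
\begin{equation}\label{nmat}
  \sn=\begin{pmatrix}\cosh r&e^{i\theta}\sinh r\\
  -e^{-i\theta}\sinh r&-\cosh r\end{pmatrix},\qquad \sn^2=1 .
\end{equation}
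The ground state is labeled by the point $z=e^{i\theta}\tanh(r/2)$ of the
Poincar\'e disk, whose metric is $dr^2+\sinh^2r\,d\theta^2$.
Equation~(\ref{berry}) gives $\Phi_B=-\oint\sinh^2(r/2)\,d\theta$, in agreement
with Ref.~\cite{wanghe}.

\section{Uhlmann process and a criterion for the winding}\label{sec:uhl}

Let $H(t)$ be a loop of Hamiltonians, not necessarily quadratic, with Gibbs
states $\rho=\sum_n\lambda_n\ket n\bra n$. The Uhlmann connection is
\cite{uhlmann,wanghe}
\begin{equation}\label{conn0}
  \bra mA_U\ket n
  =\frac{(\sqrt{\lambda_m}-\sqrt{\lambda_n})^2}{\lambda_m+\lambda_n}
  \ep{m|\dot n}
  =\Big[1-\sech\frac{\beta(E_m-E_n)}2\Big]\ep{m|\dot n}.
\end{equation}
Since $(E_n-E_m)\ep{m|\dot n}=\bra m\dot H\ket n$ for $m\ne n$, this reads
\begin{equation}\label{conn}
  A_U=-f_\beta(\mathrm{ad}_H)\dot H,\qquad
  f_\beta(\omega)=\frac{1-\sech(\beta\omega/2)}{\omega},\qquad f_\beta(0)=0,
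\end{equation}
where $\mathrm{ad}_H=[H,\cdot\,]$. This form is regular at level crossings. We
define the Wilson line and its thermal average by
\begin{equation}
  \dot W=A_UW,\qquad W(0)=1,\qquad \F(t,T)=\Tr[\rho(0)W(t)] .
\end{equation}
The Uhlmann overlap is $\F(1,T)$, and the Uhlmann phase is its argument.

We first bound $\F$ at low temperature. Suppose that the ground state is
nondegenerate, with gap at least $\Delta$ along the loop. Its parallel
transport is $G^\parallel(t)=e^{i\gamma(t)}G(t)$, where
$\gamma(t)=i\int_0^t\ep{G|\dot G}dt'$. Equation~(\ref{conn0}) gives
$\|\dot G^\parallel-A_UG^\parallel\|\le\sech(\beta\Delta/2)\|\dot G^\parallel\|$.
The left side is the norm of the derivative of $W^\dag G^\parallel$. Moreover,
the trace norm of $\rho(0)-\ket{G(0)}\bra{G(0)}$ is $2(1-\lambda_0)$, where
$\lambda_0$ is the ground state weight at $t=0$. Hence
\begin{equation}\label{low}
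  \big|\F(t,T)-\ep{G(0)|G^\parallel(t)}\big|
  \le2(1-\lambda_0)+\sech\frac{\beta\Delta}2\int_0^1\|\dot G^\parallel\|\,dt' .
\end{equation}
This is a quantitative form of the Uhlmann-Berry correspondence of
Ref.~\cite{coherent}.

We now set $\F(t,0)=\ep{G(0)|G^\parallel(t)}$ and $\F(t,\infty)=1$, and
consider three conditions on the compact square
$\mathcal R=[0,1]\times[0,\infty]$:
\begin{enumerate}
\item[(a)] $\F$ is continuous on $\mathcal R$.
\item[(b)] $\F$ has no zero on $\mathcal R$.
\item[(c)] The closed curve $t\mapsto\ep{G(0)|G(t)}$ has winding number zero.
\end{enumerate}
Under (a) and (b), $\F$ has a continuous argument $\Theta(t,T)$ on
$\mathcal R$. We can take it to vanish on the edges $t=0$ and $T=\infty$, where
$\F=1$. Following $\Theta$ along the edge $T=0$ and using (c), we get
$\Theta(1,0)=\gamma(1)=\Phi_B$. By definition,
$\Phi_{UW}(T)=\Theta(1,T)-\Theta(1,0)$. Thus
\begin{equation}\label{remain}
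  \Phi_{UW}(T)+\Phi_B=\Theta(1,T),
\end{equation}
and $T=\infty$ gives Eq.~(\ref{rule}). It therefore suffices to verify
(a)--(c).

\section{The Uhlmann phase of a multimode BEC}\label{sec:phase}

\subsection{General result for quadratic Hamiltonians}

For the Hamiltonian (\ref{ham}), Eq.~(\ref{conn}) shows that $A_U$ is a
symmetrically ordered quadratic operator. Thus
\begin{equation}\label{matrix}
  A_U=\frac12\ba^\dag\Sigma\cA\ba,\qquad
  \cA=-f_\beta(\mathrm{ad}_{\Sigma h})\,\Sigma\dot h,\qquad
  W^\dag\ba W=S\ba,
\end{equation}
where the $2M\times2M$ matrix $S$ solves $\dot S=\cA S$ with $S(0)=1$.

\begin{theorem}\label{thm1}
For every loop of Hamiltonians (\ref{ham}) and every $0<T<\infty$, the function
$\F(t,T)$ is nonzero and
\begin{equation}\label{det}
  \F(t,T)^{-2}=\det\Big[1+\big(e^{\beta\Sigma h(0)}-1\big)^{-1}
  \big(1-S(t)\big)\Big].
\end{equation}
The sign of $\F$ is fixed by continuity in $t$. Conditions (a)--(c) hold, and
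$\Phi_{UW}(\infty)=-\Phi_B$.
\end{theorem}

\emph{Proof.} Equation~(\ref{det}) is a Gaussian trace formula of a classical
type \cite{balian}. We derive it by Gaudin's cyclic method \cite{gaudin}, in a
way that also excludes zeros. Put $B=W\rho(0)$ and
$R=Se^{-\beta\Sigma h(0)}$, so that $\ba B=BR\ba$. Define
$\Gamma_{ij}=\Tr[B\ba_j^\dag\ba_i]$. These traces converge, because $\rho(0)$
has finite moments of the particle number and Bogoliubov transformations
preserve this property. Moving $\ba_i$ around the trace gives
\begin{equation}
  \Gamma_{ij}=\sum_lR_{il}\Tr[B\ba_l\ba_j^\dag],\qquad\text{i.e.}\qquad
  (1-R)\Gamma=\F R\Sigma .
\end{equation}
The matrix $1-R$ is invertible at $t=0$. As long as it remains so,
\begin{equation}
  \dot\F=\frac12\tr[\Sigma\cA\Gamma]
  =\frac\F2\tr[\cA R(1-R)^{-1}]
  =-\frac\F2\frac d{dt}\ln\det(1-R).
\end{equation}
Hence $\F^2\det(1-R)$ is a nonzero constant. Since $|\F|\le1$, the modulus of
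$\det(1-R)$ never falls below its initial value. The identity therefore
persists on all of $[0,1]$. This proves $\F\ne0$ and Eq.~(\ref{det}).

The matrix $S$ is jointly continuous in $t$ and $\beta$. As $\beta\to0$, we
have $\cA=O(\beta^2)$, so $1-S=O(\beta^2)$, while
$(e^{\beta\Sigma h(0)}-1)^{-1}=O(\beta^{-1})$. Thus $\F=1+O(\beta)$ uniformly
in $t$. The gap is positive along the loop, so Eq.~(\ref{low}) gives uniform
convergence as $T\to0$. This proves (a).

Finally, $\ep{G(0)|G(t)}$ is a positive multiple of
$\det[1-Z(0)^\dag Z(t)]^{-1/2}$ \cite{perelomov}. The determinant
$\det[1-sZ(0)^\dag Z(t)]$ is nonzero for all $s\in[0,1]$, because $\|Z\|<1$.
The case $s=1$ completes (b). Letting $s$ decrease to $0$ contracts the curve
to a point, which proves (c). \hfill$\square$

\subsection{Analytical result for one pair of modes}

For Eq.~(\ref{nmat}), $\dot\sn$ anticommutes with $\sn$. Each block of
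Eq.~(\ref{matrix}) then becomes
\begin{equation}\label{pairA}
  \cA=\frac\eta2\,\dot\sn\,\sn,\qquad \eta=1-\sech(\varepsilon/T),
\end{equation}
even when $\varepsilon$ depends on $t$. From now on $S$ denotes the resulting
$SU(1,1)$ matrix. Using $\det(1-R)=2-\tr R$ in each block, we obtain
\begin{equation}\label{pairF}
  \F=\frac{2\cosh x-2}{\tr[e^{-x\sn(0)}S]-2},\qquad x=\frac{\varepsilon(0)}T .
\end{equation}
This sums the hypergeometric series of Ref.~\cite{wanghe}.

As an example, take a circle with constant $r$ and $\varepsilon$. Let
$\sigma_\perp=\sigma_z-\sn(0)\cosh r$, which anticommutes with $\sn(0)$ and
squares to $-\sinh^2r$. The rotating frame of Ref.~\cite{wanghe} gives
$S(1)=-\exp\{-i\pi[\sn(0)\cosh r+\sigma_\perp\sech x]\}$. Therefore
\begin{equation}
  \F(1,T)=\frac{1-\cosh x}
  {1+\cosh x\cos\pi\Omega+i\,\Omega^{-1}\sinh x\cosh r\sin\pi\Omega},
  \qquad \Omega=\sqrt{1+\tanh^2x\,\sinh^2r}.
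\end{equation}

\section{The rate of the Uhlmann phase winding}\label{sec:rate}

Having proved the winding relation, we ask how much winding remains at a given
temperature. In the examples of Ref.~\cite{wanghe}, about $90\%$ of it is
complete at $T\approx20\varepsilon$. We consider the same setting, one pair of
modes with constant $\varepsilon$, but allow every loop.

A constant $SU(1,1)$ conjugation preserves both Eq.~(\ref{pairF}) and
hyperbolic length. We may thus start the loop at the origin, so that
$\sn(0)=\sigma_z$. With $\alpha=S_{11}(1)$,
\begin{equation}\label{invF}
  \frac1{\F(1,T)}=1+\frac{\cosh x}{\cosh x-1}(\mathrm{Re}\,\alpha-1)
  -i\coth\frac x2\;\mathrm{Im}\,\alpha .
\end{equation}
Equation~(\ref{pairA}) gives
$\alpha=1-\frac{i\eta}2\oint\sinh^2r\,d\theta+O(\eta^2)$. For a fixed loop, it
follows that
\begin{equation}
  \Phi_{UW}(T)+\Phi_B=-\frac\varepsilon{2T}\oint\sinh^2r\,d\theta+O(T^{-3}).
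\end{equation}
This expansion is far from uniform in the loop. The uniform rate is only
logarithmic.

\begin{theorem}\label{thm2}
For every loop of hyperbolic length $L$, every $0<\delta\le1/2$ and every
$T>\varepsilon/\delta^3$,
\begin{equation}\label{upper}
  |\Phi_{UW}(T)+\Phi_B|\le\frac{\pi(1+3\delta^2)L}{4\ln(\delta^3T/\varepsilon)} .
\end{equation}
The rate and the constant are sharp:
\begin{equation}\label{sharp}
  \lim_{T\to\infty}\;\ln\frac T\varepsilon\;
  \sup_{\text{loops},\,L>0}\frac{|\Phi_{UW}(T)+\Phi_B|}{L}=\frac\pi4 .
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:rate}. The limit is attained by lassos,
which travel far along a geodesic, trace a fixed loop, and return. Their Berry
phase is independent of the distance traveled, but the temperature needed to
complete their winding grows exponentially with it.

\section{The Uhlmann phase winding of the interacting gas}\label{sec:int}

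We now consider $N$ bosons in a periodic box of dimension $d\le3$. We choose
units in which the momenta are $k\in\mathbb Z^d$ and the kinetic energy is
$K=\sum_kk^2a_k^\dag a_k$. The interaction is
\begin{equation}\label{V}
  V=\frac1{2N}\sum_{q\ne0}v_q\,\varrho_q^\dag\varrho_q,\qquad
  \varrho_q=\sum_ka_k^\dag a_{k+q}.
\end{equation}
We assume that $v_q=v_{-q}\ge0$ is independent of $N$ and decays faster than
any power of $|q|$. Up to a constant, $V$ is the usual two-body interaction in
the mean-field scaling \cite{seiringer,lnss}. A repulsive contact interaction
with any fixed cutoff on the momentum transfer is included. All momentum modes
are kept, as are the cubic and quartic terms.

Let $N_+=\sum_{k\ne0}a_k^\dag a_k$. We vary the interaction strength and the
condensate phase:
\begin{equation}\label{HN}
  H_N(t)=e^{i\phi(t)N_+}\,[K+g(t)V]\,e^{-i\phi(t)N_+},
\end{equation}
with $g(t)\ge0$, $g(1)=g(0)$ and $\phi(1)-\phi(0)\in2\pi\mathbb Z$. At fixed
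$N$, the conjugation is the substitution $a_0\to e^{i\phi}a_0$. Let $\F_N$ be
the function $\F$ for the canonical Gibbs states of $H_N(t)$, and let $G_N(t)$
be the exact ground state. The state $\ket0$ now has all $N$ particles at zero
momentum.

\begin{theorem}\label{thm3}
Fix $v$ and a loop $(g,\phi)$ as above. There are constants $C$ and $N_0$ with
the following properties.

(i) For all $N$, all $t$ and all $T\ge1$,
\begin{equation}\label{high}
  |\F_N(t,T)-1|\le C\,T^{d/4-1}.
\end{equation}

(ii) For $N\ge N_0$, the ground state is nondegenerate with
$\ep{0|G_N(t)}\ne0$, and $\F_N$ has no zero for $0\le T\le\infty$. Moreover
$\Phi_{UW}(\infty)=-\Phi_B$, where $\Phi_B$ is the Berry phase (\ref{berry}) of
$G_N$.

(iii) As $N\to\infty$, $\F_N$ converges uniformly on $\mathcal R$ to the
product of the functions (\ref{pairF}) over all pairs $\pm k$, with
\begin{equation}\label{bog}
  \varepsilon_k=\sqrt{k^4+2gv_kk^2},\qquad
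  e^{2r_k}=1+\frac{2gv_k}{k^2},\qquad \theta=2\phi .
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:int}. At bounded temperature it builds
on the known convergence to Bogoliubov theory \cite{seiringer,lnss}, which we
extend to the Wilson line. The main new estimate is (i), which is uniform in
$N$ and does not assume condensation. In three dimensions the condensate melts
at $T_c\propto N^{2/3}$ \cite{dnn}. Equation~(\ref{high}) then shows that the
winding which remains at temperatures of order $T_c$ is $O(N^{-1/6})$.

For constant $g$ and $\phi=2\pi t$, the ground state in our gauge is
$e^{i\phi N_+}G_N(0)$. Thus, for $N\ge N_0$,
\begin{equation}\label{depletion}
  \frac{\Phi_{UW}(\infty)}{2\pi}=\ep{G_N|N_+|G_N}.
\end{equation}
The total winding, in units of $2\pi$, is exactly the mean number of particles
outside the condensate at zero temperature.

Some restriction on the loop is necessary in Theorem~\ref{thm3}. In
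Eq.~(\ref{HN}) the condensate orbital stays fixed. If that orbital is instead
rotated between two modes, an ideal gas in those modes becomes a spin $N/2$,
whose overlap on a great circle has zeros \cite{hou}.

\section{Implications for the measurement of the winding}\label{sec:exp}

In the interferometer proposed in Ref.~\cite{wanghe}, the fringe visibility is
$|\F(1,T)|$. By Theorems~\ref{thm1} and \ref{thm3} it never vanishes, so the
fringe can in principle be followed over the whole temperature range. Also,
$\F(t,T)$ is the overlap of the amplitudes $\sqrt{\rho(0)}$ and
$\sqrt{\rho(0)}\,W(t)$, which differ by a unitary on the ancilla alone.
Following this fringe from $t=0$ to $t=1$ yields $\Theta(1,T)$. By
Eq.~(\ref{remain}), a measurement at one temperature therefore determines the
total winding that remains above it, including the multiples of $2\pi$.

\section{Conclusion}\label{sec:con}

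We have proved the winding relation of Wang and He for all loops of positive
quadratic Bose Hamiltonians, and found its sharp worst-case convergence rate
for one pair of modes. We have also shown that the relation is an exact
property of a mean-field interacting gas, although the temperature range
includes the loss of condensation.

Theorem~\ref{thm3} concerns a fixed box and a smooth interaction, and we have
not estimated $N_0$. Its extension to the Gross-Pitaevskii and thermodynamic
limits remains open, as does the winding for loops that move the condensate
orbital.

\appendix

\section{Proof of the sharp winding rate}\label{app:rate}

The upper bound uses Jensen's formula, averaged over a phase as in Cartan's
identity. It is similar in spirit to the subharmonicity proof of log-H\"older
continuity of the integrated density of states \cite{craig}.

\subsection{Upper bound}

Let $D(t)$ be the matrix $S(t)$ for $\eta=1$. Then $\sn=D\sigma_zD^{-1}$. Since
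the loop closes, $D(1)$ is a diagonal element of $SU(1,1)$, and so is unitary.
The matrix $J=D^{-1}\dot D$ lies in $\mathfrak{su}(1,1)$ and anticommutes with
$\sigma_z$, so it is Hermitian. Also
$J^2=(\dot r^2+\dot\theta^2\sinh^2r)/4$, which gives $\int_0^1\|J\|dt=L/2$.

For any complex $\eta$, the matrix $Y=D^{-1}S$ obeys $\dot Y=-(1-\eta)JY$.
Comparing with $\eta=0$ by Duhamel's formula, we find
\begin{equation}
  \|S(1)-1\|\le\frac{|\eta|L}2\,e^{(1+|\eta|)L/2}.
\end{equation}
Put $\eta=1-\sech x$ and continue $1/\F(1,T)$ to complex $x$ as
\begin{equation}
  \varphi(x)=1+\frac{e^{-x}[S_{11}(1)-1]+e^x[S_{22}(1)-1]}{2\cosh x-2}.
\end{equation}
For $|x|\le\delta\le1/2$, we have $|\eta|\le\sec\delta-1\le\delta^2$ and
$|\eta/(\cosh x-1)|\le\sec\delta$. Since $\cosh\delta\sec\delta<2$, it follows
that $|\varphi-1|\le Le^{(1+\delta^2)L/2}$. Hence $\varphi$ is analytic on this
disk, and $\varphi(0)=1$ by Theorem~\ref{thm1}. The Schwarz lemma now gives
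\begin{equation}\label{growth}
  |\varphi(x)|\le1+\delta^2Le^{(1+\delta^2)L/2}\le e^{(1+3\delta^2)L/2}
  \qquad(|x|\le\delta^3).
\end{equation}

For real $y$ we have $\varphi(-y)=\varphi(y)^*\ne0$. Thus
$\varphi(-y)/\varphi(y)=e^{2i\vartheta(y)}$, where $\vartheta$ is continuous
and odd, and $\vartheta(y)=\Theta(1,\varepsilon/y)$ for $y>0$. Fix
$0<x<\delta^3$. For $0<\chi<2\pi$, let $\nu(\chi)$ count the zeros in $[-x,x]$
of
\begin{equation}
  p_\chi(y)=\varphi(-y)-e^{i\chi}\varphi(y).
\end{equation}
On this interval $2\vartheta$ covers a range of length at least
$4|\vartheta(x)|$. Therefore $\int_0^{2\pi}\nu(\chi)d\chi\ge4|\vartheta(x)|$.
On the other hand, Jensen's formula yields
\begin{equation}
  \nu(\chi)\ln\frac{\delta^3}x\le
  \int_0^{2\pi}\ln|p_\chi(\delta^3e^{is})|\frac{ds}{2\pi}-\ln|1-e^{i\chi}| .
\end{equation}
The average of $\ln|a-e^{i\chi}b|$ over $\chi$ is $\ln\max(|a|,|b|)$. Averaging
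and using Eq.~(\ref{growth}), we obtain
\begin{equation}
  \frac2\pi|\vartheta(x)|\ln\frac{\delta^3}x\le\frac{(1+3\delta^2)L}2 .
\end{equation}
By Eq.~(\ref{remain}), this is Eq.~(\ref{upper}). Taking $T\to\infty$ and then
$\delta\to0$ bounds the upper limit in Eq.~(\ref{sharp}) by $\pi/4$.

\subsection{Lower bound}

Let $\mathcal C_0$ run radially from the origin to $r=1$, once around that
circle, and back. To first order in $\eta$ the radial parts cancel. Its Wilson
matrix is therefore $S_0=1-ic\eta\sigma_z+O(\eta^2)$, with $c=\pi\sinh^21$.

Let $P_\ell=e^{-\ell\sigma_x/2}$ be the translation by distance $\ell$ along
the ray $\theta=0$. Consider the lasso that follows this ray to $r=\ell$,
traces the translate of $\mathcal C_0$, and returns. Its length is
$2\ell+O(1)$. The outward segment has Wilson matrix $P_{\eta\ell}$, so
\begin{equation}
  S(1)=P_uS_0P_u^{-1},\qquad u=(1-\eta)\ell .
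\end{equation}
Hence $\mathrm{Re}\,\alpha=\frac12\tr S_0=1+O(\eta^2)$ and
$\mathrm{Im}\,\alpha=-c\eta\cosh u\,[1+O(\eta)]$, uniformly in $\ell$.
Equation~(\ref{invF}) gives
\begin{equation}
  \mathrm{Re}\,\F^{-1}=1+O(x^2),\qquad
  \mathrm{Im}\,\F^{-1}=c\,x\cosh u\,[1+O(x^2)] .
\end{equation}
The real part is positive for all small $x$, independently of $\ell$. Thus
$\Theta(1,T)$ is the principal argument of $\F$. For a given small $x$, choose
$\ell$ so that $u=\ln(1/x)+\ln\ln(1/x)$. As $x\to0$, we then have
$\Theta(1,T)\to-\pi/2$ and $L\sim2\ln(1/x)$. This proves Eq.~(\ref{sharp}).
\hfill$\square$

\section{Proof of the winding relation for the interacting gas}\label{app:int}

We may take $\phi(0)=0$. Constants $C$ may depend on $v$ and on the loop, but
not on $N$, $t$ or $T$ unless stated. Constants $C_q$ may in addition grow
polynomially in $|q|$.

For each finite $N$, the operator $\dot H_N$ is bounded. The identity
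$\int\sech(\pi\tau)e^{i\tau y}d\tau=\sech(y/2)$ turns Eq.~(\ref{conn}) into
\begin{equation}\label{filter}
  A_U=i\int_{-\infty}^\infty d\tau\,\sech(\pi\tau)\int_0^{\beta\tau}ds\,
  \big(e^{isH}\dot He^{-isH}-\dot H\big).
\end{equation}
The subtracted term integrates to zero. A similar time-filter representation is
used in quantum belief propagation \cite{hastings}. Equation~(\ref{filter})
shows that $A_U$ is bounded at fixed $N$, so that $W$ is given by a Dyson
series and $\F_N$ is continuous for $0<T<\infty$.

\subsection{Operator estimates}

Let $Q$ project one particle onto nonzero momenta, and let $x_j$ be the
position of particle $j$. We write
\begin{equation}
  s_q=\frac{\varrho_q}{\sqrt N}=b_q+b_{-q}^\dag+c_q,\qquad
  b_q=\frac{a_0^\dag a_q}{\sqrt N},\qquad
  c_q=\frac1{\sqrt N}\sum_{j=1}^NQ_je^{-iq\cdot x_j}Q_j ,
\end{equation}
and $\cX_q=\{b_{\pm q},b_{\pm q}^\dag,c_{\pm q}\}$. Conjugation by
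$e^{i\phi N_+}$ multiplies each element of $\cX_q$ by a phase. Thus both
$H_N-K$ and $\dot H_N$ have the form
\begin{equation}\label{form}
  \sum_{q\ne0}v_q\sum_{X,Y\in\cX_q}\kappa_{XY}(t)\,XY,\qquad|\kappa_{XY}|\le C .
\end{equation}

Put $\cK=K+1$ and $\|\psi\|_m=\|\cK^{m/2}\psi\|$. We say that an operator $X$
has \emph{order} $p$ if, for each integer $m$,
$\|X\psi\|_m\le C\|\psi\|_{m+p}$. Here the constant may depend on $m$, and
polynomially on the momentum labels of $X$. Orders add under products. They are
preserved by adjoints and by sums weighted with $v_q$.

Suppose that $X$ changes $\sqrt K$ by at most $w$. Then it is enough to check
the case $m=0$. Indeed, let $\Pi_n$ project onto $n\le\sqrt K<n+1$. Then
$X=\sum_{|j|\le w+1}\sum_n\Pi_{n+j}X\Pi_n$, and the inner sum is an orthogonal
sum. Changing $m$ therefore costs only a polynomial in $w$. Each $X\in\cX_q$
shifts one particle momentum by $\pm q$, so it has $w=|q|$.

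We claim that, for $X,Y,Y'$ in any of the sets $\cX_q$,
\begin{equation}\label{orders}
  X,\ [K,X],\ [X,[K,Y]]\ \text{have order }1;\qquad
  [X,Y],\ [X,[Y,Y']]\ \text{have order }0 .
\end{equation}
Each $X$ has the form $N^{-1/2}\sum_jo_j$, with a one-body operator
$\|o\|\le1$. For any one-body operator,
\begin{equation}\label{onebody}
  \Big\|N^{-1/2}\sum_jo_j\psi\Big\|^2\le\sum_j\|o_j\psi\|^2 .
\end{equation}
Let $\hat p$ be the one-body momentum. For $b_q$ and $c_q$ we have
$o^\dag o\le Q\le\hat p^2$. For their commutators with $K$ we have
$o^\dag o\le Q(2|q||\hat p|+q^2)^2\le C_q\hat p^2$. This gives order one, and
adjoints cover $b_q^\dag$. Next, $[X,Y]=N^{-1}\sum_j[o,o']_j$ has norm at most
$2$, and similarly $\|[X,[Y,Y']]\|\le4$. Finally,
$[X,[K,Y]]=N^{-1}\sum_j[o,[\hat p^2,o']]_j$. Its one-body operator is a
momentum shift with weight at most linear in $|\hat p|$, so
Eq.~(\ref{onebody}) gives order one. This proves Eq.~(\ref{orders}).

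Write $H=H_N(t)$. By Eqs.~(\ref{form}) and (\ref{orders}) and the Leibniz rule,
\begin{equation}\label{ordersH}
  H,\ \dot H\ \text{have order }2;\qquad
  [H,X],\ [X,[H,Y]]\ \text{have order }1 .
\end{equation}
We also need, for each integer $m\ge0$,
\begin{equation}\label{equiv}
  C^{-1}\|\psi\|_m\le\|(H+1)^{m/2}\psi\|\le C\|\psi\|_m,
  \qquad\text{and hence}\qquad \|e^{isH}\psi\|_m\le C\|\psi\|_m .
\end{equation}
Since $N_+$ commutes with $K$, it suffices to treat $\phi=0$. The cases $m=0,1$
follow from $K\le H\le C\cK$. For the inductive step, we expand the square and
drop the term of order $g^2$:
\begin{equation}
  \|(H+1)\psi\|_m^2\ge\|\psi\|_{m+2}^2+g\sum_qv_q\Big(\|s_q\psi\|_{m+1}^2
  -\big|\ep{[\cK^{m+1},s_q]\psi\,|\,s_q\psi}\big|\Big)
  \ge\|\psi\|_{m+2}^2-C\|\psi\|_{m+1}^2 .
\end{equation}
The last step uses that $[\cK^{m+1},s_q]$ has order $2m+1$. This bound and
Eq.~(\ref{ordersH}) give the case $m+2$ from the cases $m$ and $m+1$. The
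estimates are uniform for $0\le g\le\max_tg(t)$. Continuity in $g$ from $g=0$
therefore shows that the domains in Eq.~(\ref{equiv}) also agree.

\subsection{High temperatures}

Let $T\ge1$, and let $\ep{\cdot}$ be the Gibbs average for $H_0=H_N(0)$. We
first show that
\begin{equation}\label{thermal}
  \ep{H_0+1}\le CT^{1+d/2},\qquad \ep{\mathcal Q}\le CT,\qquad
  \mathcal Q=1+\sum_qv_q\sum_{X\in\cX_q}X^\dag X .
\end{equation}

Let $\mathcal Z(\beta)=\Tr\,e^{-\beta H_0}$. Jensen's inequality gives
$\frac\beta2\ep{H_0}\le\ln\mathcal Z(\beta/2)-\ln\mathcal Z(\beta)$. The trial
state $\ket0$ shows that $\ln\mathcal Z(\beta)\ge-C\beta$. Since $H_0\ge K$,
\begin{equation}
  \ln\mathcal Z(\beta/2)\le-\sum_{k\ne0}\ln(1-e^{-\beta k^2/2})\le CT^{d/2}.
\end{equation}
This proves the first bound.

For the second, we compare with the canonical ideal gas $\rho_{\rm id}$. Its
$n$-particle partition functions $\mathcal Z_n$ increase with $n$, because a
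particle can be added at zero momentum. We set $\mathcal Z_n=0$ for $n<0$. For
$k\ne l$ and integers $i,j\ge0$, the occupation numbers obey
\begin{equation}
  \Pr(n_k\ge i,\ n_l\ge j)
  =e^{-\beta(ik^2+jl^2)}\frac{\mathcal Z_{N-i-j}}{\mathcal Z_N}
  \le e^{-\beta ik^2}\Pr(n_l\ge j).
\end{equation}
(Stronger inequalities of this kind are proved in Ref.~\cite{suto}.) For
$k\ne0$, it follows that $\ep{n_kn_l}_{\rm id}\le T\ep{n_l}_{\rm id}$ and
$\ep{e^{\beta n_k/2}}_{\rm id}\le2$. Consequently,
\begin{equation}
  \ep{s_q^\dag s_q}_{\rm id}=1+\frac1N\sum_k\ep{n_kn_{k+q}}_{\rm id}\le1+2T .
\end{equation}
The relative entropies between $\rho=\rho(0)$ and $\rho_{\rm id}$ are
nonnegative and satisfy
\begin{equation}
  \mathcal S(\rho\|\rho_{\rm id})+\mathcal S(\rho_{\rm id}\|\rho)
  =\beta g(0)\big(\ep V_{\rm id}-\ep V\big).
\end{equation}
Hence $0\le\ep V\le\ep V_{\rm id}\le CT$ and
$\mathcal S(\rho\|\rho_{\rm id})\le C$. (If $g(0)=0$, the two states coincide.)
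The Gibbs variational principle then gives, for $q\ne0$,
\begin{equation}
  \frac\beta2\ep{n_q}\le\mathcal S(\rho\|\rho_{\rm id})
  +\ln\ep{e^{\beta n_q/2}}_{\rm id}\le C .
\end{equation}
Both $b_q^\dag b_q$ and $b_qb_q^\dag$ are at most $n_q+1$. The terms of
$\mathcal Q$ with $c_q=s_q-b_q-b_{-q}^\dag$ are controlled by these and by
$\ep V$. This proves Eq.~(\ref{thermal}).

We now estimate the connection at an arbitrary point $H=H_N(t)$ of the loop. We
insert
\begin{equation}
  [H,XY]=[H,X]Y+[H,Y]X+[X,[H,Y]]
\end{equation}
into Eq.~(\ref{form}) and use Eq.~(\ref{ordersH}). This gives
\begin{equation}
  \|[H,\dot H]\psi\|\le C\|\psi\|_1+\sum_qv_qC_q\sum_{X\in\cX_q}\|X\psi\|_1 .
\end{equation}
The Heisenberg equation for $X$, with Eqs.~(\ref{ordersH}) and (\ref{equiv}),
gives
\begin{equation}
  \|Xe^{-iuH}\psi\|_1\le C\|e^{iuH}Xe^{-iuH}\psi\|_1
  \le C\|X\psi\|_1+C_q|u|\,\|\psi\|_2 .
\end{equation}
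The bracket in Eq.~(\ref{filter}) equals
$i\int_0^se^{iuH}[H,\dot H]e^{-iuH}du$. Therefore
\begin{equation}
  \|A_U\psi\|\le\beta^2\Big(C\|\psi\|_1
  +\sum_qv_qC_q\sum_{X\in\cX_q}\|X\psi\|_1\Big)+C\beta^3\|\psi\|_2 .
\end{equation}
Let $\psi_n$ be a normalized eigenvector of $H_0+1$ with eigenvalue $e_n$. Then
$\|\psi_n\|_1^2\le e_n$ and $\|\psi_n\|_2\le Ce_n$. Since $\cK\le H_0+1$,
\begin{equation}
  \|X\psi_n\|_1^2\le e_n\|X\psi_n\|^2+\big|\ep{X\psi_n|[H_0,X]\psi_n}\big|
  \le e_n\big(\|X\psi_n\|^2+C_q\big).
\end{equation}
The Cauchy-Schwarz inequality in $q$ now yields
\begin{equation}
  \|A_U\psi_n\|\le C\beta^2e_n^{1/2}\ep{\psi_n|\mathcal Q|\psi_n}^{1/2}
  +C\beta^3e_n .
\end{equation}
Since $A_U$ is anti-Hermitian and $W$ is unitary,
$|\ep{\psi_n|W(t)|\psi_n}-1|\le\int_0^1\|A_U\psi_n\|dt'$. We sum with the
Boltzmann weights and apply the Cauchy-Schwarz inequality once more:
\begin{equation}
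  |\F_N-1|\le C\beta^2\ep{H_0+1}^{1/2}\ep{\mathcal Q}^{1/2}+C\beta^3\ep{H_0+1}
  \le CT^{d/4-1}+CT^{d/2-2}.
\end{equation}
For $d\le3$ and $T\ge1$, this proves part (i).

\subsection{The limiting Bogoliubov system}

Following Ref.~\cite{lnss}, we identify the $N$-particle space with the sector
$N_+\le N$ of the Fock space of nonzero momenta. We extend $b_q$ and $c_q$ by
zero, so that $H_N=K$ on the added sector. Then
$b_q=[\max(1-N_+/N,0)]^{1/2}a_q$. The index $N=\infty$ will mean $b_q=a_q$ and
$c_q=0$. Equations~(\ref{orders}), (\ref{ordersH}) and (\ref{equiv}) hold for
the extended operators. They hold for $N=\infty$ as well, where
Eq.~(\ref{orders}) follows from the canonical commutation relations.

Up to a constant, $H_\infty$ is a sum of pair Hamiltonians with the parameters
(\ref{bog}). These obey $k^2\le\varepsilon_k\le Ck^2$, $\|\sn_k\|\le C$ and
$\|\dot\sn_k\|\le Cv_k$. With $x=\beta\varepsilon_k(0)$, Eq.~(\ref{pairA})
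gives
\begin{equation}
  \|S_k-1\|\le Cv_k\min(1,x^2),\qquad\text{while}\qquad
  \|(e^{x\sn_k(0)}-1)^{-1}\|\le C(1+1/x).
\end{equation}
By Eq.~(\ref{det}), the overlap $\F^{(k)}$ of the pair $\pm k$ satisfies
$|1/\F^{(k)}-1|\le Cv_k$ on $\mathcal R$. The product
$\F_\infty=\prod_{\pm k}\F^{(k)}$ therefore converges uniformly. By
Theorem~\ref{thm1}, it is continuous and has no zero on $\mathcal R$.

Similarly, $\ep{0|G_\infty(t)}>0$, and $\ep{G_\infty(0)|G_\infty(t)}$ is a
positive multiple of $\prod_{\pm k}[1-z_k(0)^*z_k(t)]^{-1}$. This product
converges uniformly, since $|z_k|\le Cv_k$. Each factor has positive real part,
so the product has winding number zero. Thus (a)--(c) hold for $N=\infty$.

The connection $A_\infty$ is a sum of pair operators with coefficients
$O(v_k)$. For any finite partial sum $A$, the operators $A$ and $[K,A]$ have
order two, uniformly in the sum and in $T$. Thus $[\cK^m,A]$ has order $2m$.
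Gr\"onwall's inequality gives $\|W\psi\|_m\le C\|\psi\|_m$ for the
corresponding Wilson lines. These converge strongly by Duhamel's formula, and
the limit obeys
\begin{equation}\label{Wbound}
  \|W_\infty(t)\psi\|_m\le C\|\psi\|_m .
\end{equation}

\subsection{Intermediate temperatures}

Fix $0<T_1<T_2<\infty$. In this subsection $T\in[T_1,T_2]$, and constants may
depend on $T_1$ and $T_2$. Both $\|(b_q-a_q)\psi\|$ and $\|c_q\psi\|$ are at
most $N^{-1/2}\|N_+\psi\|\le N^{-1/2}\|\psi\|_2$. Hence
\begin{equation}\label{diff}
  \sqrt N(H_N-H_\infty)\ \text{ and }\ \sqrt N(\dot H_N-\dot H_\infty)
  \ \text{ have order }3 .
\end{equation}
By Duhamel's formula and Eq.~(\ref{equiv}),
\begin{equation}
  \|(e^{isH_N}-e^{isH_\infty})\psi\|_m\le C|s|N^{-1/2}\|\psi\|_{m+3}.
\end{equation}
We replace the three factors of $e^{isH}\dot He^{-isH}$ in Eq.~(\ref{filter})
one at a time. This gives $\|(A_N-A_\infty)\psi\|\le CN^{-1/2}\|\psi\|_5$,
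where $A_N$ is the connection of $H_N$. Equation~(\ref{Wbound}) then yields
\begin{equation}
  \|(W_N-W_\infty)\psi\|\le\int_0^1\|(A_N-A_\infty)W_\infty\psi\|dt'
  \le CN^{-1/2}\|\psi\|_5 .
\end{equation}
Since the Wilson lines are unitary, $W_N\to W_\infty$ strongly, uniformly in
$t$ and $T$.

The resolvent identity, with Eqs.~(\ref{equiv}) and (\ref{diff}), gives
\begin{equation}\label{resolvent}
  \|(H_N+1)^{-1}-(H_\infty+1)^{-1}\|\le CN^{-1/2}.
\end{equation}
Thus $e^{-\beta H_N/2}$ converges in operator norm. Its trace is at most
$\Tr\,e^{-\beta K/2}<\infty$, so its square $e^{-\beta H_N}$ converges in trace
norm. The added sector $N_+>N$ contributes at most
$\Tr[1_{K>N}e^{-\beta K}]$, which tends to zero. The physical Gibbs states
therefore converge in trace norm, uniformly for $T\in[T_1,T_2]$. Combined with
the convergence of $W_N$, this shows that $\F_N\to\F_\infty$ uniformly on
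$[0,1]\times[T_1,T_2]$.

\subsection{Low temperatures and completion of the proof}

The Hamiltonian $H_\infty(t)$ has a nondegenerate ground state with gap at
least $1$. By Eq.~(\ref{resolvent}), for large $N$ the ground state of $H_N(t)$
is nondegenerate with gap at least $1/2$. Its energy is at most $C$, so it lies
in the physical sector. Its projector converges uniformly in $t$. Hence
$\ep{0|G_N(t)}\ne0$, and $G_N\to G_\infty$ uniformly in our gauge. In
particular, (c) holds for large $N$.

We also have $\|\dot G_N^\parallel\|\le2\|\dot H_NG_N\|\le C$. If $E_n$ are the
eigenvalues of $H_N(0)$, then for $\beta\ge1$
\begin{equation}
  1-\lambda_0\le\sum_{n>0}e^{-\beta(E_n-E_0)}
  \le e^{-(\beta-1)/2}e^{E_0}\,\Tr\,e^{-K}\le Ce^{-\beta/2}.
\end{equation}
Equation~(\ref{low}) therefore gives
$|\F_N(t,T)-\F_N(t,0)|\le Ce^{-\beta/4}$ for $T\le1$, uniformly in large $N$.
Together with part (i), this proves (a).

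These two estimates also show that $\F_N(t,T)$ varies by an arbitrarily small
amount on $[0,T_1]$ and on $[T_2,\infty]$, uniformly in $t$ and large $N$, once
$T_1$ is small and $T_2$ is large. The same is true of the continuous function
$\F_\infty$. The convergence on $[T_1,T_2]$ thus extends to uniform convergence
on $\mathcal R$, which is part (iii).

Finally, $\min_{\mathcal R}|\F_\infty|>0$, so (b) holds for all sufficiently
large $N$. The criterion of Sec.~\ref{sec:uhl}, applied to $H_N(t)$ itself,
proves part (ii). \hfill$\square$

\end{document}
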